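\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{fait}[lem]{Fact}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbf G}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}

\begin{document}

\title{A simple torsion-free group with an additive dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an infinite simple torsion-free group whose definable sets carry a finite, definable and additive dimension, and whose theory has finite burden. Thus the Feit--Thompson theorem fails for groups definable in geometric structures. In the opposite direction, we use Morley degree to prove a splitting theorem: a sharply $2$-transitive group of finite Morley rank and characteristic different from $2$ splits if the centre of a point stabilizer has more than two elements, unless the field of a line is a bad field.
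\end{abstract}

\maketitle

\section{Introduction}

The Cherlin--Zil'ber conjecture asserts that an infinite simple group of finite Morley rank is an algebraic group over an algebraically closed field. Its inductive analysis begins with the \emph{minimal connected simple groups}. Alt\i nel, Burdges and Fr\'econ \cite{ABF} divided these into four types, and obtained a Jordan decomposition when the Weyl group is non-trivial. The hardest configurations are those with too few involutions. One would like an analogue of the Feit--Thompson theorem, stating that a simple group has an involution, and an analogue of Glauberman's $Z^*$-theorem, stating that this involution commutes with another of its conjugates.

We prove neither statement, and we eliminate none of the four types. In this sense the present article falls short of the main problem. It contains a negative result on the first question and a partial positive result on the second.

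A simple group of finite Morley rank with finite Sylow $2$-subgroups has no involutions \cite{BBC}. Fr\'econ \cite{Fr} showed that no such group has rank $3$. Poizat \cite{Po} studied the linear case, where a counterexample has no involutions \cite{BB}, and asked whether any simple linear group can be without involutions. Mongo \cite{Mo} recently gave an example: the norm one group of a division algebra of degree $15$ over $\Q$. So linearity does not produce involutions. This says nothing about the other main tool of the subject, the computation of ranks, since the field $\Q$ defines a bijection between $\Q$ and $\Q^2$.

Our main result is that linearity and an additive dimension together do not produce involutions either. In Definition \ref{defdim} we isolate the usual rules for computing ranks under the name of an \emph{additive dimension}.

\medskip
\noindent{\bf Theorem \ref{main}.} {\em There is an infinite simple torsion-free linear group $G$, with additional structure, which carries an additive dimension. Its theory has finite burden, and every group elementarily equivalent to $G$ is simple.}
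\medskip

The division algebra is the one used in \cite{Mo}. We replace $\Q$ by one of van den Dries' existentially closed fields with several places \cite{vdD}. Simplicity then follows from a geometric argument, in place of the Margulis--Platonov theorem used in \cite{Mo}.

Two features of Morley rank are missing from this example. The dimension does not extend to quotient sets, and there is no Morley degree (Remark \ref{missing}). A Feit--Thompson theorem for groups of finite Morley rank must therefore use more than the rules of Definition \ref{defdim}.

In the last section we apply Morley degree to the second question. Its basic test case is that of sharply $2$-transitive groups of characteristic different from $2$; see \cite{Te} for their role as a possible source of counterexamples. Such a group is known to split when a point stabilizer is nilpotent \cite[Theorem 11.73]{BN}, and Clausen and Tent \cite{CT} obtained further criteria from the geometry of lines. Ours makes no solvability assumption.

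\medskip
\noindent{\bf Theorem \ref{split}.} {\em Let $G$ be an infinite sharply $2$-transitive group of finite Morley rank and characteristic different from $2$, and let $K$ be the field of a line. Suppose that the centre of a point stabilizer has more than two elements. Then either $G\simeq\AGL_1(K)$ or $K$ is a bad field.}

\section{Background}

This section collects what is needed for Theorem \ref{main}. Throughout Sections 2 to 4, a definable set is a subset of a cartesian power of the structure, definable with parameters.

\begin{defi}\label{defdim}
An \emph{additive dimension} assigns to each non-empty definable set $X$ a natural number $\dim X$ in such a way that:
\begin{enumerate}
\item $\dim X=0$ if and only if $X$ is finite, and $\dim(X\cup Y)=\max(\dim X,\dim Y)$;
\item if $f:X\to Y$ is definable, then so is $\{y\mid\dim f^{-1}(y)=d\}$ for each $d$;
\item if $f:X\to Y$ is a definable surjection whose fibres all have dimension $d$, then $\dim X=\dim Y+d$;
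\item the finite fibres of a definable map have bounded size.
\end{enumerate}
\end{defi}

Conditions (2), (3) and (4) are the definability, additivity and uniform finiteness axioms of Borovik and Poizat \cite[Chapter 4]{BN}, restricted to these sets.

A theory is \emph{geometric} if it eliminates the quantifier $\exists^\infty$ and algebraic closure satisfies the exchange property in all its models.

\begin{fait}[{\cite[\S2]{HP}}]\label{geom}
In a model of a geometric theory, the dimension associated with algebraic closure is an additive dimension.
\end{fait}

We now describe our fields. Let $T_\infty$ be the theory of real closed ordered fields. Let $T_2$ and $T_5$ be the theories of $\Q_2$ and $\Q_5$ in Macintyre's language. Each $T_v$ eliminates quantifiers, and in its models algebraic closure is relative field-theoretic algebraic closure. We arrange that the three languages $L_v$ have only the language of rings in common.

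Let $T^0$ be the theory, in the union of these languages, of the fields which for each $v\in\{\infty,2,5\}$ are $L_v$-substructures of a model of $T_v$. The field $\Q$ is a model.

\begin{fait}\label{companion}
\begin{enumerate}
\item \cite{vdD} The theory $T^0$ has a model companion $T$. Thus $T$ is model complete, its models are the existentially closed models of $T^0$, and every model of $T^0$ embeds in one of them.
\item \cite{Jo} The completions of $T$ have finite burden. In particular they are $\mathrm{NTP}_2$.
\end{enumerate}
\end{fait}

The remaining facts concern central simple algebras.

\begin{fait}\label{csa}
\begin{enumerate}
\item \cite[Chapter 18]{Pi} There is a central division algebra $D$ of degree $15$ over $\Q$ whose local invariants are $\frac13,-\frac13,\frac15,-\frac15$ at $2,3,5,7$ respectively, and $0$ elsewhere.
\item \cite{Wa}, \cite{Di} Let $\Delta$ be a central division algebra of square-free degree over an infinite field, and let $m\geq2$. The elements of reduced norm $1$ in $M_m(\Delta)$ form a perfect group. Its centre consists of central elements of the algebra, and its quotient by the centre is simple.
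\end{enumerate}
\end{fait}

We fix this algebra $D$ and write $D_E=D\otimes_\Q E$. Let $\GG$ be the algebraic group of elements of reduced norm $1$ in $D$. It is a form of $\SL_{15}$, so it is smooth and geometrically integral of dimension $224$.

\section{Fields with three places}

We need two properties of the models of $T$: a local-global principle, and the existence of a dimension. Both are in the spirit of \cite{vdD} and \cite{Jo}, and we include the proofs for completeness.

\begin{lem}\label{extend}
Let $E$ be a model of $T^0$. For each $v$, let $E_v$ be a model of $T_v$ containing $E$ as an $L_v$-substructure. Let $V$ be a smooth geometrically integral variety over $E$ with a point in each $E_v$. Then the function field $E(V)$ expands to a model of $T^0$ extending $E$.
\end{lem}

\begin{proof}
By the implicit function theorem in real closed and $p$-adically closed fields, $V(E_v)$ is Zariski dense in $V$. By compactness, an elementary extension of $E_v$ contains a generic point of $V$, and so contains a copy of $E(V)$ over $E$. We give $E(V)$ the induced $L_v$-structure. The languages share only the ring operations, so the three choices are compatible.
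\end{proof}

\begin{lem}\label{acl}
Let $F$ be a model of $T$, and $A$ a subfield of $F$ which is relatively algebraically closed in $F$. Then $\acl(A)=A$.
\end{lem}

\begin{proof}
Let $a\in F\setminus A$ and $n\geq1$. The extension $F/A$ is regular, so the tensor product of $n$ copies of $F$ over $A$ is a domain. Let $E$ be its field of fractions.

For each $v$, embed $F$ in a sufficiently saturated model of $T_v$. There we can find $n$ copies of $F$, all with the same $L_v$-type over $A$ as $F$, which are algebraically independent over $A$. By regularity they are linearly disjoint over $A$, so they generate a copy of $E$. This makes $E$ a model of $T^0$ such that the $n$ natural maps $F\to E$ are embeddings of structures.

Embed $E$ in a model of $T$. By model completeness, the $n$ resulting embeddings of $F$ are elementary. They agree on $A$ and send $a$ to $n$ distinct elements. As $n$ is arbitrary, $a\notin\acl(A)$.
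\end{proof}

\begin{prop}\label{dimension}
Every model of $T$ carries an additive dimension, which is computed by transcendence degree.
\end{prop}

\begin{proof}
By Lemma \ref{acl}, algebraic closure is field-theoretic and satisfies exchange. By Fact \ref{geom}, it remains to eliminate $\exists^\infty$. We use a standard device, see \cite{JY}: a definable subset $X$ of a model $F$ is infinite if and only if every $c\in F$ has the form $(x-x')/(y'-y)$ with $x,x',y,y'\in X$ and $y\neq y'$.

This condition fails when $X$ is finite. Conversely, suppose that $X$ is infinite and that some $c$ is not of this form. Then $(x,y)\mapsto x+cy$ is injective on $X^2$. In an elementary extension, choose $x,y\in X$ algebraically independent over $F$. Both are definable over $F(x+cy)$, which contradicts Lemma \ref{acl}.
\end{proof}

\section{The simple group}

In this section $F$ denotes a model of $T$. The three places serve two purposes. Together they keep $D_F$ a division algebra over an ordered field, which excludes torsion. Separately, each of them splits $D$ at least in part, which will give simplicity.

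\begin{lem}\label{index}
If $E$ is a model of $T_\infty$, $T_2$ or $T_5$, then $D_E$ has index $1$, $3$ or $5$ respectively. The algebra $D_F$ is a division algebra.
\end{lem}

\begin{proof}
The index of $D_E$ is determined by the least dimension of a non-zero left ideal, so it depends only on the theory of $E$. The first assertion follows from the local invariants of $D$. The index can only be replaced by a divisor under a field extension. Hence the index of $D_F$ is divisible by $3$ and by $5$, and it equals $15$.
\end{proof}

\begin{lem}\label{torsionfree}
The group $\GG(F)$ is torsion-free, and it meets the centre of $D_F$ trivially.
\end{lem}

\begin{proof}
Let $g\in\GG(F)$ have finite order. By Lemma \ref{index}, $F[g]$ is a field whose degree over $F$ divides $15$. An extension of odd degree of an ordered field can be ordered, so $g=\pm1$. The reduced norm of $-1$ is $-1$, so $g=1$. Finally, a central element of reduced norm $1$ is a fifteenth root of unity, and is therefore trivial.
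\end{proof}

\begin{prop}\label{simple}
The group $\GG(F)$ is simple.
\end{prop}

\begin{proof}
Let $g,x\in\GG(F)$ with $g\neq1$. We show that $x$ lies in the normal closure of $g$. For $N\geq1$, consider the morphism over $F$
\[
f_N:\GG^{2N}\longrightarrow\GG,\qquad
f_N(y)=\prod_{a=1}^N g^{y_{2a-1}}\,(g^{-1})^{y_{2a}}.
\]

First we claim that, if $\Omega$ is an extension of $F$ such that $D_\Omega$ is not a division algebra, then
\begin{equation}\tag{$*$}
\GG(\Omega)=\bigcup_{N\geq1}f_N\bigl(\GG(\Omega)^{2N}\bigr),
\end{equation}
the union being increasing. The right-hand side is a normal subgroup containing all elements $g^yg^{-1}$. By Lemma \ref{torsionfree} and Fact \ref{csa} (2), the image of $g$ in the simple quotient of $\GG(\Omega)$ is non-trivial. So this normal subgroup is not central. As $\GG(\Omega)$ is perfect and simple modulo its centre, the claim follows.

Let $E=F(\GG)$ and let $h\in\GG(E)$ be the generic point. Then $h'=h^{-1}x$ is also a generic point of $\GG$ over $F$, and $E=F(h')$. By Lemma \ref{extend}, we may regard $E$ as a model of $T^0$ extending $F$. For each $v$, choose a model $E_v$ of $T_v$ containing $E$ as an $L_v$-substructure. Let $\widetilde E=\overline F(\GG)$, where $\overline F$ is an algebraic closure of $F$.

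By Lemma \ref{index}, $(*)$ applies to $E_\infty$, $E_2$ and $E_5$. It also applies to $\widetilde E$. We fix $N$ so large that $h$ and $h'$ are values of $f_N$ over each of these four fields. Let $V$ and $V'$ be the fibres of $f_N$ over $h$ and $h'$; they are defined over $E$.

Next we show that $V$ and $V'$ are smooth and geometrically integral. Each is a copy of the generic fibre of a dominant morphism with smooth source, so it is smooth, the characteristic being $0$. Over $\widetilde E$ it becomes the generic fibre of the same morphism over $\overline F$. This is integral, because $\GG^{2N}$ is geometrically integral. It also has an $\widetilde E$-point, by the choice of $N$. A smooth connected variety with a rational point is geometrically integral, as required.

Thus $V\times V'$ is smooth and geometrically integral over $E$, and it has a point in each $E_v$. By Lemma \ref{extend}, the field $E(V\times V')$ expands to a model of $T^0$ extending $F$. In this field the equation
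\[
x=f_N(y)\,f_N(y')
\]
has a solution with $y,y'\in\GG^{2N}$, since $x=hh'$. As $F$ is existentially closed, the equation has a solution in $F$. This finishes the proof.
\end{proof}

We can now prove the main theorem.

\begin{theo}\label{main}
There is an infinite simple torsion-free linear group $G$, with additional structure, which carries an additive dimension. Its theory has finite burden, and every group elementarily equivalent to $G$ is simple.
\end{theo}

\begin{proof}
Let $G=\GG(F)$. A basis of $D$ identifies it with a definable subset of $F^{225}$, and we give it the induced structure. It acts faithfully and linearly on $D_F$. It is torsion-free by Lemma \ref{torsionfree} and simple by Proposition \ref{simple}.

Proposition \ref{dimension} provides the dimension. By Lemma \ref{extend} and Fact \ref{companion} (1), an elementary extension of $F$ contains a generic point of $\GG$. So $\dim G=224$, and $G$ is infinite. Its burden is finite by Fact \ref{companion} (2), since finiteness of burden passes to cartesian powers \cite{Ch}.

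Finally, Proposition \ref{simple} holds in every model of $T$. By compactness there is an integer $M$ such that, for each $g\neq1$, every element of $G$ is a product of at most $M$ conjugates of $g^{\pm1}$. This is a first-order property of the group $G$, and it implies simplicity.
\end{proof}

\begin{rem}\label{missing}
The dimension differs from Morley rank in two ways.

First, there is no degree. Let $q$ be the sum of the squares of the coordinates in $D_F$. The subsets of $G$ defined by $\frac1{n+1}<q(g-1)<\frac1n$ are pairwise disjoint. They all have dimension $224$, because in Lemma \ref{extend} the generic point at the real place may be chosen in any non-empty open set.

Secondly, conditions (1) and (3) of Definition \ref{defdim} cannot both be extended to quotients. The value group of the $2$-adic valuation is an infinite quotient of $F^\times$ by a subgroup of the same dimension.
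\end{rem}

\section{A splitting theorem}

We return to groups of finite Morley rank. In this section $G$ is an infinite sharply $2$-transitive group of finite Morley rank whose characteristic is different from $2$, which means that its involutions have fixed points. We write $J$ for the set of involutions of $G$. We fix $i\in J$ and set $B=C_G(i)$. For distinct $j,k\in J$, the \emph{line} $\ell(j,k)$ is the set of involutions inverting $jk$.

\begin{fait}[{\cite[\S11.4]{BN}, \cite{ABW}, \cite{CT}; see also \cite[\S\S4--5]{Te}}]\label{s2t}
\begin{enumerate}
\item The action of $G$ is equivalent to its action on $J$ by conjugation. The only involution of $B$ is $i$, and any two distinct points of $J$ are exchanged by a unique involution.
\item Two distinct points lie on a unique line.
\item The stabilizer of a line acts on it as $\AGL_1(K)$ acts on $K$, where $K$ is a definable algebraically closed field of characteristic different from $2$.
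\end{enumerate}
\end{fait}

The lines are conjugate, and we call $K$ the \emph{field of a line}. It is \emph{bad} if $K^\times$ has a proper infinite definable subgroup. The normal subgroup $G^\circ$ is transitive on $J$, so $J$ has Morley degree $1$. Also $\rk B=\rk J$, since $B$ acts regularly on $J\setminus\{i\}$.

\begin{fait}\label{sylow}
\begin{enumerate}
\item \cite{BBC} A connected group of finite Morley rank containing an involution has infinite Sylow $2$-subgroups.
\item \cite[Theorem 10.11 and Corollary 6.20]{BN} The Sylow $2$-subgroups of a group of finite Morley rank are conjugate. The connected component of each is the central product of a divisible abelian group and a definable connected nilpotent group of bounded exponent.
\end{enumerate}
\end{fait}

The key step identifies a centralizer with a line, up to finitely many points. This determines its degree as well as its rank.

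\begin{prop}\label{circle}
Let $z\in Z(B)\setminus\{1,i\}$. There is an involution $j\neq i$ such that $w=zj$ is a non-trivial element with a fixed point, and $C_G(w)$ is connected of rank $\rk K$.
\end{prop}

\begin{proof}
Choose $m\in J\setminus\{i\}$. Then $m^z\neq m$, and we let $j$ be the involution exchanging these two points. Thus $w=zj$ fixes $m$. We have $j\neq i$, since the non-trivial element $zi$ cannot fix both $i$ and $m$. We have $w\neq1$, since $z$ is not an involution. So $m$ is the only fixed point of $w$.

For $x=i^g\in J$, put $z_x=z^g$. This does not depend on $g$, because $z$ is central in $B$. Consider the sets
\[
P=\{(x,y)\in J^2\mid x\neq y,\ z_xy=w\},\qquad
Q=\{x\in J\mid z_x^{-1}w\in J\}.
\]
The set $P$ contains $(i,j)$ and is invariant under $C_G(w)$. Given two pairs in $P$, the unique element of $G$ taking one to the other centralizes $w$. Hence $C_G(w)$ acts regularly on $P$.

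The first projection embeds $P$ in $Q$. A point $x$ outside the image satisfies $z_xx=w$, so it is fixed by $w$ and equals $m$. It therefore suffices to show that $Q$ has rank $\rk K$ and degree $1$.

The map $k\mapsto i^k$ is a permutation of $J\setminus\{i\}$, and for $x=i^k$ we have
\[
z_x^{-1}w=kz^{-1}k\,zj=k\,k^z\,j.
\]
The involutions $k$ and $k^z$ are distinct, so they do not commute and $kk^z$ is not an involution. Thus $kk^zj$ is an involution exactly when $j$ inverts $kk^z$. So $Q\setminus\{i\}$ is in definable bijection with
\[
R=\{k\in J\setminus\{i\}\mid j\in\ell(k,k^z)\}.
\]

Now set $\ell_0=\ell(m,m^z)$. Each $k\neq i$ equals $m^\beta$ for a unique $\beta\in B$, and then $\ell(k,k^z)=\ell_0^\beta$ because $z$ is central. Hence $k\in R$ if and only if $j^{\beta^{-1}}\in\ell_0$. As $\beta\mapsto j^{\beta^{-1}}$ is a bijection from $B$ to $J\setminus\{i\}$, the set $R$ is in definable bijection with $\ell_0\setminus\{i\}$. This has rank $\rk K$ and degree $1$ by Fact \ref{s2t} (3).
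\end{proof}

\begin{lem}\label{homothety}
If some $z\in Z(B)\setminus\{1,i\}$ stabilizes a line through $i$, then $G\simeq\AGL_1(K)$.
\end{lem}

\begin{proof}
The group $B$ is transitive on the lines through $i$, so $z$ stabilizes all of them. Let $j$ and $w$ be as in Proposition \ref{circle}. In the affine group of the line $\ell(i,j)$, the element $z$ is a homothety of some ratio $\zeta\neq\pm1$. Then $w=zj$ and $zi$ are homotheties of the same ratio $-\zeta\neq1$, so they are conjugate.

Since $C_G(zi)=B$, Proposition \ref{circle} gives $\rk J=\rk B=\rk K$. So every line is generic in $J$. As $J$ has degree $1$ and distinct lines share at most one point, $J$ is a single line. Fact \ref{s2t} (3) yields the result.
\end{proof}

\begin{theo}\label{split}
Suppose that $Z(B)$ has more than two elements. Then either $G\simeq\AGL_1(K)$ or $K$ is a bad field.
\end{theo}

\begin{proof}
We assume that $K$ is not bad. Let $z\in Z(B)\setminus\{1,i\}$. By Proposition \ref{circle}, there is $b\in B\setminus\{1\}$ such that $C=C_G(b)$ is connected of rank $\rk K$. As $i$ is the only fixed point of $b$, we have $Z(B)\leq C\leq B$.

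Let $H\simeq K^\times$ be the stabilizer in $B$ of a line through $i$, and let $S\simeq\Z_{2^\infty}$ be the group of $2$-elements of $H$. Since $B$ has a unique involution, Fact \ref{sylow} (2) shows that the connected components of its Sylow $2$-subgroups are exactly the $B$-conjugates of $S$.

The connected group $C$ contains $i$. By Fact \ref{sylow}, it contains one of these conjugates. After conjugating $H$ in $B$, we may assume that $S\leq C$. Then $H\cap C$ is an infinite definable subgroup of $H$, so $H\leq C$ because $K$ is not bad. The two groups have the same rank and $C$ is connected. Hence $C=H$ and $z\in H$, and Lemma \ref{homothety} applies.
\end{proof}

A field of Morley rank $1$ is not bad. By a theorem of Wagner \cite{Wag}, there is no bad field of characteristic $p$ if there are infinitely many primes of the form $(p^n-1)/(p-1)$. We obtain the following.

\begin{cor}
Suppose that the lines of $G$ have rank $1$, or that $G$ has characteristic $p>2$ and there are infinitely many primes of the form $(p^n-1)/(p-1)$. If $G$ does not split, then the centre of a point stabilizer has order exactly $2$.
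\end{cor}

The case $Z(B)=\langle i\rangle$ is left open, even when $B$ is solvable.

\end{document}
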